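\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,geometry,url}
\usepackage{parskip}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newcommand\N{\mathbb{N}}
\newcommand\Dd{\mathcal{D}}
\newcommand\Li{\mathrm{Li}}

\begin{document}

\title[Large values of the shifted-prime divisor function]
{A short proof of the Fan--Pollack bounds for the shifted-prime divisor function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\omega^*(n)$ be the number of primes $p$ such that $p-1$ divides $n$.
Sharpening results of Prachar and of Adleman, Pomerance and Rumely, Fan and
Pollack proved that each of the inequalities
\begin{align*}
\omega^*(n)&>\exp\left(0.6736\log 2\cdot\frac{\log n}{\log\log n}\right)
  \quad\text{(unconditionally)},\\
\omega^*(n)&>\exp\left(\left(\log\frac{1+\sqrt5}{2}+o(1)\right)
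  \frac{\log n}{\log\log n}\right)\quad\text{(under GRH)}
\end{align*}
holds infinitely often. We give a simpler proof from the same analytic inputs.
The largest term of a binomial expansion replaces their probabilistic argument
and their optimization, and one construction yields both bounds.
\end{abstract}

\maketitle

\section{Introduction}

The shifted-prime divisor function is defined on $\N$ by
\[\omega^*(n)\coloneqq\sum_{p-1\mid n}1,\]
where $p$ runs over primes. Integers with many divisors of the form $p-1$
underlie the primality test of \cite{APR83} and the construction of Carmichael
numbers in \cite{AGP94}. Prachar \cite{Prachar55} found infinitely many $n$ with
$\log\omega^*(n)\gg\log n/(\log\log n)^2$. Under the Generalized Riemann
Hypothesis for Dirichlet $L$-functions (GRH), his method shows that
\begin{equation}\label{eq:shape}
\omega^*(n)>\exp\left(c\,\frac{\log n}{\log\log n}\right)
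\end{equation}
infinitely often, for every $c<\frac12\log2$. Adleman, Pomerance and Rumely
\cite{APR83} obtained \eqref{eq:shape} unconditionally for some $c>0$, and they
conjectured that every $c<\log 2$ is admissible. No $c>\log2$ is admissible,
because $\omega^*(n)$ is at most the number $\tau(n)$ of divisors of $n$.

Fan and Pollack \cite{FP26} recently obtained the values of $c$ in
Theorem~\ref{thm:main} below. They count products $m(p-1)$ divisible by a
primorial $k$, sorting the pairs $(m,p)$ according to a divisor $d$ of $k$. This
count calls for many divisors $d$ of nearly the same size. To find them, they
choose $d$ at random and show that both $\log d$ and the number of prime factors
of $d$ are concentrated, using the prime number theorem with an error term. They
then convert probability into cardinality and optimize the size of $k$. For the
unconditional bound they repeat the construction with a modified $k$, and a
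theorem of Harman \cite{harman08} takes the place of GRH.

Since then, a zero-free half-plane for Dirichlet $L$-functions has been
announced by OpenAI \cite{OpenAI26}, and GRH itself by Alp\"oge \cite{Alpoge26}
(see also \cite{Liu26}). The latter would make the second bound of
Theorem~\ref{thm:main} unconditional, and the first a corollary. We use neither
result.

The purpose of this note is to simplify the proof of both bounds. We work with
all products of exactly $r$ of the first $R$ primes. Their number is a binomial
coefficient, and the pigeonhole argument needs only the trivial upper bound for
their size. As a result, no concentration estimate, inclusion-exclusion or
optimization is required, and Chebyshev's bounds replace the prime number
theorem.

Several ingredients are borrowed. Our pigeonhole argument is the variant of
Prachar's due to Alford, Granville and Pomerance \cite[Theorem 3.1]{AGP94}. The
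separate treatment of small and large exceptional conductors follows Harman
\cite[pp.~647--648]{harman05} and \cite{FP26}, although we have no need to remove
a prime from $k$. For the unconditional bound we quote the same three theorems as
\cite{FP26}: Harman's theorem, the Landau--Page theorem and a zero density
estimate. We do not reprove these, and we use no result proved in \cite{FP26}.

\begin{thm}[Fan and Pollack]\label{thm:main}
The inequality
\begin{equation}\label{eq:uncond}
\omega^*(n)>\exp\left(0.6736\log 2\cdot\frac{\log n}{\log\log n}\right)
\end{equation}
holds for infinitely many $n$. Under GRH, so does the inequality
\begin{equation}\label{eq:grh}
\omega^*(n)>\exp\left(\left(\log\frac{1+\sqrt5}{2}+o(1)\right)
\frac{\log n}{\log\log n}\right).
\end{equation}
\end{thm}

\section{Prachar's argument with a fixed cofactor}\label{sec:prachar}

As usual, $\pi(x;d,a)$ is the number of primes $p\le x$ congruent to $a$ modulo
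$d$. Fix $\lambda\in(1,2)$, and define $\alpha>1$ by
\begin{equation}\label{eq:alpha}
\lambda=1+\lambda^{1-\alpha},\qquad\text{that is,}\qquad
\alpha=1-\frac{\log(\lambda-1)}{\log\lambda}.
\end{equation}
Let $R$ be a large integer. Asymptotic notation refers to $R\to\infty$ with
$\lambda$ fixed.

In the expansion
\[\lambda^R=\sum_{i=0}^{R}\binom Ri\lambda^{(1-\alpha)i},\]
the ratio of the $i$th term to the preceding one is $(\lambda-1)(R+1-i)/i$. The
largest term therefore has index $r\coloneqq\lfloor(1-1/\lambda)(R+1)\rfloor$,
and $R\ll r\le R/2$. Since this term is at least $\lambda^R/(R+1)$, we have
\begin{equation}\label{eq:binom}
\binom Rr\ge\frac{\lambda^{N}}{R+1},\qquad\text{where }
N\coloneqq R+(\alpha-1)r.
\end{equation}

Let $y$ be the $R$th prime, so that $\log y\sim\log R$ by Chebyshev's bounds. Put
\[k\coloneqq\prod_{p\le y}p,\qquad
\Dd\coloneqq\{d\mid k\colon d\text{ has exactly $r$ prime factors}\},\qquad
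J\coloneqq y^{(\alpha-1)r}.\]
Call $d\in\Dd$ \emph{good} if $\pi(dJ;d,1)\ge J/R^2$.

\begin{prop}\label{prop:pigeon}
Suppose that for all large $R$, at least a third of the elements of $\Dd$ are
good. Then, along a sequence of $n$ tending to infinity,
\[\omega^*(n)\ge\exp\left((\log\lambda+o(1))\frac{\log n}{\log\log n}\right).\]
\end{prop}

\begin{proof}
For each good $d$, there are at least $J/R^2$ positive integers $j\le J$ such
that $dj+1$ is prime. Hence some single $j\le J$ makes $dj+1$ prime for at least
$\#\Dd/(3R^2)$ elements $d\in\Dd$. Take $n\coloneqq kj$. The numbers $dj$ are
distinct divisors of $n$, so \eqref{eq:binom} and $N\ge R$ give
\[\omega^*(n)\ge\frac1{3R^2}\binom Rr\ge\lambda^{(1+o(1))N}.\]
On the other hand, $2^R\le n\le y^RJ=y^N$. Thus $n\to\infty$ with $R$, and
\[\frac{\log n}{\log\log n}\le\frac{N\log y}{\log(R\log2)}=(1+o(1))N.\qedhere\]
\end{proof}

\section{Counting good moduli: Proof of Theorem \ref{thm:main}}\label{sec:proof}

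For $d\in\Dd$, write $x=dJ$. Since $d\le y^r$, we have
\begin{equation}\label{eq:range}
d\le x^{1/\alpha}\qquad\text{and}\qquad\log x\ll R\log R.
\end{equation}
In particular, $x/(\varphi(d)\log x)\gg J/(R\log R)$. So for large $R$, the
modulus $d$ is good whenever
\begin{equation}\label{eq:primes}
\pi(x;d,1)\gg\frac{x}{\varphi(d)\log x}
\end{equation}
with an implied constant independent of $d$ and $R$.

Assume GRH first, and fix $\lambda$ with $1<\lambda<(1+\sqrt5)/2$. Then
$\lambda-1<1/\lambda$, so $\alpha>2$ by \eqref{eq:alpha}. According to
\cite[Corollary 13.8]{MV06},
\[\pi(x;d,1)=\frac{\Li(x)}{\varphi(d)}+O(\sqrt x\log x),\]
where $\Li$ is the logarithmic integral. As $d\le x^{1/\alpha}$, this gives
\eqref{eq:primes} for every $d\in\Dd$, and Proposition~\ref{prop:pigeon} applies.
Letting $\lambda$ increase to $(1+\sqrt5)/2$ proves \eqref{eq:grh}.

For \eqref{eq:uncond} we keep the same construction and use Harman's theorem
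\cite[Theorem 1.2]{harman08}, in the form in which it is quoted in \cite{FP26}.

\begin{prop}[Harman]\label{prop:harman}
For some absolute $\delta>0$ and every $\eta>0$, one can find $K\ge2$ and $c>0$
with the following property. Let $d$ be an integer with $K<d<x^{0.4736}$ whose
prime factors are all less than $d^\delta$. Suppose that no $L(s,\chi)$, with
$\chi$ primitive of conductor dividing $d$, vanishes in the region
\begin{equation}\label{eq:harman}
\mathrm{Re}(s)>1-(\log d)^{-3/4},\qquad
|\mathrm{Im}(s)|\le\exp\bigl(\eta(\log d)^{3/4}\bigr).
\end{equation}
Then $\pi(x;d,a)\ge cx/(\varphi(d)\log x)$ whenever $\gcd(a,d)=1$.
\end{prop}

We check the hypothesis on zeros by means of two classical facts. They hold for
all $Q,T\ge2$, with absolute constants $c_0,A>0$.
\begin{enumerate}
\item[(i)] (Landau--Page; see \cite[Corollary 11.10]{MV06}.) At most one
primitive character $\chi$ of conductor at most $T$ has $L(s,\chi)=0$ somewhere
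in $\mathrm{Re}(s)>1-c_0/\log T$, $|\mathrm{Im}(s)|\le T$. If there is one, its
conductor exceeds $1$.
\item[(ii)] (Zero density; see \cite[Theorem 1]{montgomery69}.) For
$\frac45\le\sigma\le1$, the number of primitive characters $\chi$ of conductor at
most $Q$ with $L(s,\chi)=0$ somewhere in $\mathrm{Re}(s)\ge\sigma$,
$|\mathrm{Im}(s)|\le T$ is $O\bigl((QT)^{A(1-\sigma)}(\log QT)^A\bigr)$.
\end{enumerate}

Take $\lambda=1.5951$. From $\log\lambda=0.4669364\ldots$ and
$\log(\lambda-1)=-0.5190258\ldots$ we find
\[\frac{\log\lambda}{\log2}=0.67364\ldots>0.6736,\qquad
\alpha=2.11155\ldots>2.11148\ldots=\frac1{0.4736}.\]
By the first inequality and Proposition~\ref{prop:pigeon}, it suffices to show
that at least a third of the elements of $\Dd$ are good.

Every $d\in\Dd$ satisfies $r!\le d\le y^r$, so $\log d\sim r\log R$ uniformly on
$\Dd$. Together with \eqref{eq:range}, this shows that $K<d<x^{0.4736}$ and
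$y<d^\delta$ for large $R$, where $K$ corresponds to $\eta\coloneqq c_0/2$. It
also shows that
\[W\coloneqq\min_{d\in\Dd}\,(\log d)^{3/4}=R^{3/4+o(1)}\]
satisfies $W\le(\log d)^{3/4}\le2W$ throughout $\Dd$. Each of the regions
\eqref{eq:harman} is therefore contained in
\begin{equation}\label{eq:box}
\mathrm{Re}(s)>1-1/W,\qquad|\mathrm{Im}(s)|\le T\coloneqq e^{c_0W}.
\end{equation}
Call a divisor $f$ of $k$ \emph{exceptional} if $L(s,\chi)$ has a zero in
\eqref{eq:box} for some primitive $\chi$ modulo $f$. By
Proposition~\ref{prop:harman}, any $d\in\Dd$ with no exceptional divisor
satisfies \eqref{eq:primes}, and so is good.

If $f\mid k$ has $w$ prime factors, then the proportion of $d\in\Dd$ divisible by
$f$ is zero when $w>r$, and otherwise is
\[\frac{r(r-1)\cdots(r-w+1)}{R(R-1)\cdots(R-w+1)}
\le\left(\frac rR\right)^w\le2^{-w}.\]
By (i), there is at most one exceptional $f\le T$, and it has $w\ge1$. Each
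exceptional $f>T$ has $w\ge\log T/\log y=R^{3/4+o(1)}$. Since
$\log(kT)\le R^{1+o(1)}$, fact (ii) with $Q=k$ and $\sigma=1-1/W$ shows that there
are at most $\exp(R^{1/4+o(1)})$ such $f$. Hence the proportion of $d\in\Dd$
having an exceptional divisor is at most
\[\frac12+\exp\bigl(R^{1/4+o(1)}\bigr)\,2^{-R^{3/4+o(1)}}=\frac12+o(1).\]
This is less than $\frac23$ for large $R$, which completes the proof of
Theorem~\ref{thm:main}. \qed

\section{Concluding remarks}

These remarks are not needed for the proof. The construction explains the golden
ratio in \eqref{eq:grh}. When $\alpha=2$, we have $\#\Dd=\binom{N-r}{r}$, and the
sum of the numbers $\binom{N-i}{i}$ over $0\le i\le N/2$ is the Fibonacci number
$F_{N+1}$. Also, $\alpha\to1$ as $\lambda\to2$. So the conjecture of Adleman,
Pomerance and Rumely would follow if \eqref{eq:primes} were available for every
$\alpha>1$, as was observed in \cite{FP26}.

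One may ask whether a better counting argument could reach \eqref{eq:uncond} with
much weaker information about primes. The following converse to
Proposition~\ref{prop:pigeon} limits that possibility. Recall that an integer is
\emph{$z$-smooth} if it has no prime factor above $z$.

\emph{Let $\lambda,\alpha$ be as in \eqref{eq:alpha}, and suppose that
\eqref{eq:shape} holds infinitely often for some $c>\log\lambda$. Then for some
$B>0$ there are infinitely many primes $p$ such that $p-1$ has a
$(\log p)^{2B}$-smooth divisor exceeding $(p-1)^{1/\alpha}$.}

To see this, choose $B>0$ with $\log\lambda+1/B<c$, and suppose that there are
only finitely many such primes. Let $n\to\infty$, put $\ell=\log n/\log\log n$,
and write $n=n_1n_2$, where $n_1$ is the largest $(\log n)^B$-smooth divisor of
$n$. If $p-1\mid n$ and $p>\exp(\sqrt{\log n})$, then $p-1=dj$ with $d\mid n_1$,
$j\mid n_2$ and $d^{\alpha-1}\le j\le n_2$. There are at most
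$\tau(n_2)\le2^{\ell/B}$ choices for $j$.

We count the choices for $d$ by Rankin's trick. With $z=\log n/(\log\log n)^3$
and $s=\log\lambda/\log z$, their number is at most
\[n_2^s\sum_{d\mid n_1}d^{(1-\alpha)s}.\]
In the Euler product for this sum, the factor belonging to $q^a\,\|\,n_1$ with
$q>z$ is at most $(1+\lambda^{1-\alpha})^a=\lambda^a\le q^{as}$. The primes
$q\le z$ together contribute at most $(2\log n)^z=e^{o(\ell)}$. So there are at
most $n^se^{o(\ell)}=\lambda^{(1+o(1))\ell}$ choices for $d$, and
\[\omega^*(n)\le\exp\bigl(\sqrt{\log n}\bigr)
+\exp\bigl((\log\lambda+1/B+o(1))\ell\bigr).\]
This contradicts \eqref{eq:shape} for large $n$.

For $\lambda=1.595$ we have $\log\lambda<0.6736\log2$ and
$1/\alpha=0.4734\ldots$. Thus any proof of \eqref{eq:uncond} also produces
infinitely many primes $p\equiv1\pmod d$ with $d$ a $(\log p)^{O(1)}$-smooth
modulus exceeding $p^{0.473}$, which is nearly the limit of Harman's range.

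\end{document}
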